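\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{The domain of attraction of the circular law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
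We ask for which entry distributions the eigenvalues of a large square matrix with i.i.d.\ entries obey the circular law. Assuming only a finite moment of some positive order, however small, we prove that the circular law holds for some deterministic normalization if and only if the truncated second moment of the entries is slowly varying. Moreover, apart from the point mass at zero, uniform distributions on centered discs are the only possible limits with compact support. For the classical normalization $\sqrt n$, a logarithmic moment is enough to obtain the converse of the theorem of Tao and Vu. The proof keeps the fluctuating quadratic forms in the resolvent equations and analyzes them through their Laplace transforms.
\end{abstract}
\maketitle

\section{Introduction}

Once a universal limit law has been found, it is natural to ask for its domain of attraction. For sums of i.i.d.\ random variables, the answer goes back to Feller, Khinchin and L\'evy: a normal limit is possible precisely when the truncated second moment is slowly varying. The same condition governs Student's statistic \cite{GGM}, and a multivariate version of it governs Hotelling's statistic \cite{WZ}.

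For non-Hermitian random matrices, the basic universal limit is the circular law. Let $\X_n$ be an $n\times n$ matrix whose entries are independent copies of a complex random variable $\xi$. If $\xi$ has variance one, then the eigenvalues of $\X_n/\sqrt n$ are asymptotically uniform on the unit disc. This paper deals with the converse question. If the eigenvalues of $\X_n/b_n$ are asymptotically uniform on the disc for some constants $b_n$, what can be said about $\xi$?

The usual route to a converse theorem is truncation. It is not available here, because a perturbation of small rank can move all eigenvalues of a non-normal matrix. In addition, the tail of $\xi$ need not be regularly varying, and nothing is known in advance about the size of $b_n$.

\subsection{Related literature}

The circular law has its origin in the work of Ginibre \cite{Gin} and Girko \cite{Gir}. After contributions by Bai \cite{Bai}, G\"otze and Tikhomirov \cite{GT}, Pan and Zhou \cite{PZ} and others, Tao and Vu \cite{TV} proved it for every distribution with finite positive variance; see \cite{BC} for a survey. Sparse versions under minimal assumptions on the sparsity are given in \cite{RT,SSS}. For tails that are regularly varying with index in $(0,2)$, Bordenave, Caputo and Chafa\"i \cite{BCC} obtained, under additional assumptions, a different limit with unbounded support. Smallest singular values of rectangular matrices with infinite variance are studied in \cite{Tik,Han}. All these works start from a hypothesis on the entries. We are not aware of an earlier necessary and sufficient condition for the circular law.

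More is known in the Hermitian setting. Yaskov \cite{Yas} characterized the Mar\v cenko--Pastur law for sample covariance matrices by the concentration of certain quadratic forms. D\"ornemann and Heiny \cite{DH} did so for sample correlation matrices; see also \cite{DY}. We take two ideas from \cite{DH}. The first is to leave the quadratic form in the resolvent equation as a random variable, so that the classical limit becomes the case in which it does not fluctuate. The second is to control random denominators through
\begin{equation}\label{eq:gamma}
 y^{-k}=\frac1{\Gamma(k)}\int_0^\infty t^{k-1}e^{-ty}\dd t,\qquad y,k>0,
\end{equation}
which replaces moments of $\xi$ by transforms that always exist.

\subsection*{Our contributions}
\begin{itemize}
\item If $\E|\xi|^\delta<\infty$ for some $\delta>0$, we show that the circular law holds for some normalization if and only if the truncated second moment of $\xi$ is slowly varying. We also show that no other nontrivial limit with compact support can occur. Sufficiency follows the established Hermitization scheme, and the main novelty is necessity.
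\item Under a logarithmic moment, we show that infinite variance sends all but $o(n)$ eigenvalues of $\X_n/\sqrt n$ to infinity. Within this class, the variance assumption of Tao and Vu is therefore necessary.
\end{itemize}

\subsubsection*{Structure of this paper}
Section~\ref{sec:general} contains the results for general normalizations, and Section~\ref{sec:classical} treats the normalization $\sqrt n$. The main theorem is proved in Section~\ref{sec:proofmain}, up to two statements that require estimates for singular values. These are established in Section~\ref{sec:matrix}. The Appendix contains two anti-concentration results.

\subsubsection*{Notation}
An $n\times n$ matrix $\B$ has eigenvalues $\lambda_i(\B)$, singular values $\|\B\|=s_1(\B)\ge\dots\ge s_n(\B)$ and empirical spectral distribution $\mu_\B=n^{-1}\sum_i\delta_{\lambda_i(\B)}$. Scalars are identified with multiples of the identity matrix. We write $\cU_\rho$ for the uniform distribution on $\{|z|\le\rho\}$, $\mathrm dz$ for Lebesgue measure on $\C=\mathbb R^2$, and $z\cdot z'$ for the real scalar product. The Euclidean norm is $|\cdot|$. Constants $c,C>0$ do not depend on $n$ and may change from line to line.

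\subsection{The model}
Throughout, $\xi$ is a complex random variable that is not almost surely constant, and $\X=\X_n=(X_{ij})_{1\le i,j\le n}$ consists of independent copies of $\xi$. No centering, symmetry or density is assumed. For $t>0$ set
\[
 V(t)=\E\big[|\xi|^2\1\{|\xi|\le t\}\big],\qquad
 h(t)=\E\min\Big(1,\frac{|\xi|^2}{t^2}\Big)=\frac{V(t)}{t^2}+\P(|\xi|>t).
\]
The function $h$ is positive, continuous and nonincreasing, while
\begin{equation}\label{eq:h}
 t^2h(t)=\int_0^t2s\,\P(|\xi|>s)\dd s
\end{equation}
is nondecreasing with limit $\E|\xi|^2$. It is classical \cite[Theorem 8.3.1]{BGT} that
\begin{equation}\label{eq:feller}
 V\text{ is slowly varying}\quad\Longleftrightarrow\quad \P(|\xi|>t)=o(h(t)),\quad t\to\infty.
\end{equation}
We use the theorem of Tao and Vu \cite[Theorem 1.10 and Corollary 1.12]{TV} in the following form: if $\E|\xi|^2<\infty$, then $\mu_{\X/\sqrt{n\Var\xi}}$ converges weakly in probability to $\cU_1$.

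\section{General normalizations}\label{sec:general}

Our main result describes the domain of attraction of the circular law.

\begin{theorem}\label{thm:main}
Assume $\E|\xi|^\delta<\infty$ for some $\delta>0$. Then the following are equivalent.
\begin{itemize}
\item[(i)] There are constants $b_n>0$ such that $\mu_{\X/b_n}\to\cU_1$ weakly in probability.
\item[(ii)] There are constants $b_n>0$ and a non-random, compactly supported probability measure $\mu\ne\delta_0$ such that $\mu_{\X/b_n}\to\mu$ weakly in probability.
\item[(iii)] The function $V$ is slowly varying.
\end{itemize}
If {\rm(iii)} holds and $\E|\xi|^2=\infty$, then {\rm(i)} holds for every sequence with $nh(b_n)\to1$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Condition (iii) implies $\E|\xi|^\delta<\infty$ for all $\delta<2$. The moment assumption thus only concerns necessity.
\item Comparing the normalizations in (i) and (ii) shows that $\mu=\cU_\rho$ for some $\rho>0$.
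\item By \cite{FJT}, condition (iii) is equivalent to $n\E|Y_{11}|^4\to0$ for the self-normalized entry $Y_{11}=X_{11}/(\sum_j|X_{1j}|^2)^{1/2}$, with $0/0=0$. This is the condition under which \cite[Theorem 2.4]{DH} gives the Mar\v cenko--Pastur law for sample correlation matrices.
\end{enumerate}
\end{remark}

\begin{example}
If $\P(|\xi|>t)=t^{-2}$ for $t\ge1$, then $V(t)=2\log t$, and the circular law holds with $b_n=\sqrt{n\log n}$. Next, let $|\xi|$ take the values $t_k=2^{k^2}$, $k\ge1$, with probabilities proportional to $2^kt_k^{-2}$. All moments of order less than two are finite, but $V(t_k)/V(t_k/2)\to2$. Hence no normalization yields the circular law, although it holds along a subsequence by Lemma~\ref{lem:scales}(b) and Corollary~\ref{cor:gauss} below.
\end{example}

\subsection{The role of the quadratic forms}\label{sec:role}
In this subsection, $\E|\xi|^2=\infty$ and $\E|\xi|^\delta<\infty$ for some $\delta\in(0,2)$. Let $n$ run through an infinite set of integers, let $a_n>0$, and put $\A=\X/a_n$. We call $(a_n)$ \emph{admissible with parameter} $d\in(0,\infty)$ if the following conditions hold.
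\begin{enumerate}[label=(A\arabic*)]
\item $nh(a_n)\to d$.
\item There are $c,\gamma>0$ such that $h(\eta a_n)\ge c\eta^{-\gamma}h(a_n)$ for $n^{-1/2}\le\eta\le1$ and all large $n$.
\item The measures $n\min(1,x)\,\P(|A_{11}|^2\in\mathrm dx)$ converge weakly on $[0,\infty]$ to a measure $\Lambda$, and $\E\mu_\A$ converges weakly on $\C\cup\{\infty\}$ to a measure $\nu$.
\end{enumerate}
Given (A1), condition (A3) can always be achieved by passing to a subsequence. From (A1), \eqref{eq:h} and $h(t)\le Ct^{-\delta}$ we get
\begin{equation}\label{eq:an}
 a_n/\sqrt n\to\infty,\qquad a_n\le Cn^{1/\delta}.
\end{equation}
Put $\sigma^2=\Lambda\{0\}$, $\kappa=\Lambda\{\infty\}$ and $\Pi(\mathrm dx)=\Lambda(\mathrm dx)/\min(1,x)$ on $(0,\infty)$. For $s>0$,
\begin{equation}\label{eq:H}
 nh(sa_n)\to H(s):=\frac{\sigma^2}{s^2}+\int\min\Big(1,\frac x{s^2}\Big)\Pi(\mathrm dx)+\kappa .
\end{equation}
If $\kappa=0$, then, locally uniformly in $t\ge0$,
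\begin{equation}\label{eq:phi}
 \phi_n(t):=n\E\big[1-e^{-t|A_{11}|^2}\big]\to\phi(t):=\sigma^2t+\int(1-e^{-tx})\,\Pi(\mathrm dx).
\end{equation}
Since $\phi$ is concave and $\phi(t)\ge H(t^{-1/2})/2$, condition (A2) gives
\begin{equation}\label{eq:growth}
 ct^{\gamma/2}\le\phi(t)\le Ct,\qquad t\ge1.
\end{equation}

In the next theorem, $\alpha$ and $\beta$ are the limits of quadratic forms in the first row and the first column of $\A$. It plays the part that \cite[Theorem 2.5]{DH} plays for correlation matrices. Equations of the type \eqref{eq:rde} appear in \cite{RP} for sparse matrices and in \cite{BCC} for stable domains of attraction.

\begin{theorem}\label{thm:forms}
Let $(a_n)$ be admissible with $\kappa=0$. Along a subsequence, the following holds. For each $z\in\C$ and $\eta>0$ there are i.i.d.\ random variables $\alpha,\beta$ with values in $[\eta,\infty)$ such that
\begin{equation}\label{eq:rde}
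 \E e^{-t\alpha}=\exp\big(-t\eta-\E\phi(tg)\big),\quad t\ge0,\qquad\text{where } g=\frac{\alpha}{|z|^2+\alpha\beta}.
\end{equation}
The function $W(z,\eta)=\E[(|z|^2+\alpha\beta)^{-1}]$ is continuous in $z\ne0$, and every $f\in C_c^\infty(\C)$ satisfies
\begin{equation}\label{eq:rep}
 \lim_{\eta\downarrow0}\limsup_{n\to\infty}\E\Big|\int f\dd\mu_\A+\frac1{2\pi}\int W(z,\eta)\,z\cdot\nabla f(z)\dd z\Big|=0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:gauss}
If $(a_n)$ is admissible with $\kappa=0$ and $\Pi=0$, then $\mu_\A\to\cU_{\sqrt d}$ weakly in probability.
\end{corollary}

\begin{proof}
Here $\phi(t)=td$, so $\alpha$ is constant and \eqref{eq:rde} reads $W=(1-\eta/\alpha)/d$. Thus $W\le1/\max(d,|z|^2)$. If $\alpha\ge\sqrt\eta$, then $W\ge(1-\sqrt\eta)/d$, and otherwise $W\ge1/(|z|^2+\eta)$. Therefore $W\to1/\max(d,|z|^2)$ boundedly as $\eta\downarrow0$. The continuous vector field $z/\max(d,|z|^2)$ has divergence $(2/d)\1\{|z|^2<d\}$. Integration by parts in \eqref{eq:rep} proves the claim along a subsequence. This suffices, since subsequences of $(a_n)$ satisfy the same assumptions.
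\end{proof}

\subsection{Strategy of the proof}
We do not study $\X$ at the unknown scale $b_n$. Instead, we select admissible scales from the graph of $h$ and then choose the dimensions $n$ to match them. An application of \eqref{eq:gamma} controls the small singular values at such scales. It follows that $b_n$ is comparable to $a_n$ and that $\kappa=0$.

It remains to recover $\Pi$ from $\nu$, although \eqref{eq:rde} cannot be solved explicitly. For $0<\theta\le1$ define
\[
 M(\theta)=\int x^\theta\,\Pi(\mathrm dx)+\lim_{y\downarrow0}\sigma^2y^{\theta-1}\in(0,\infty].
\]
If $\nu$ lives on a disc of radius $\rho$, then $\alpha$ is small just outside this disc. Linearizing \eqref{eq:rde} there gives $M(\theta)\le\rho^{2\theta}$ for some $\theta$. If $\nu=\cU_\rho$ and $\alpha$ fluctuates, then a correlation inequality inside the disc gives the strict opposite inequality. So $\alpha$ is constant, which means $\Pi=0$.

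\section{The classical normalization}\label{sec:classical}

For $b_n=\sqrt n$, a much weaker moment assumption is enough.

\begin{theorem}\label{thm:sqrt}
Assume $\E\log^q(1+|\xi|)<\infty$ for some $q>2$. If $\E|\xi|^2=\infty$, then $\mu_{\X/\sqrt n}(D)\to0$ in probability for every bounded Borel set $D\subset\C$. Consequently, $\mu_{\X/\sqrt n}\to\cU_1$ weakly in probability if and only if $\xi$ has variance one.
\end{theorem}

\subsection{Outlook}
We expect that the moment assumptions in Theorems~\ref{thm:main} and~\ref{thm:sqrt} can be removed, but we do not prove this. They enter through the bound for the smallest singular value and, in Theorem~\ref{thm:main}, through the choice of admissible scales. We also leave open whether the convergence is almost sure when the variance is infinite, and whether a limit with unbounded support forces a regularly varying tail.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

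If $\E|\xi|^2<\infty$, all three statements hold by the theorem of Tao and Vu. We therefore work in the setting of Section~\ref{sec:role}. The theorem follows from four lemmas. Let
\[
 \ell(y)=-\log h(e^y),\qquad p=\limsup_{y\to\infty}\ell(y)/y.
\]
The function $\ell$ is nondecreasing and, by \eqref{eq:h}, $2$-Lipschitz. Hence $p\in[\delta,2]$.

\begin{lemma}\label{lem:scales}
Let $d>0$. In each of the following cases, there is an admissible sequence with parameter $d$ that has the stated property.
\begin{itemize}
\item[(a)] If $p<2$: $H(s)\ge d\,s^{-p}$ for all $s>0$.
\item[(b)] If $p=2$: $\Pi=0$ and $\kappa=0$.
\item[(c)] If $V$ is not slowly varying: $\Lambda([1,\infty])>0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:sphere}
Every admissible sequence satisfies $\nu\{0\}=0$ and $\nu\{\infty\}\le3d$. If $\kappa>0$, then $\nu\{\infty\}>0$.
\end{lemma}

\begin{lemma}\label{lem:edge}
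Let $(a_n)$ be admissible with $\kappa=0$, and suppose that $\nu\{|z|\le\rho\}=1$ for some $\rho\in(0,\infty)$. Then $M(\theta)\le\rho^{2\theta}$ for some $\theta\in(0,1]$.
\end{lemma}

\begin{lemma}\label{lem:rigid}
Let $(a_n)$ be admissible with $\kappa=0$. If $\nu=\cU_\rho$ for some $\rho\in(0,\infty)$, then $\Pi=0$.
\end{lemma}

Lemma~\ref{lem:sphere} is proved in Section~\ref{sec:matrix}, and the other three in this section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (iii) and let $nh(b_n)\to1$. By \eqref{eq:feller}, $h$ is regularly varying with index $-2$. Potter's bounds \cite[Theorem 1.5.6]{BGT} and \eqref{eq:an} give (A2) for $a_n=b_n$ with $\gamma=1$. Moreover, $n\P(|\xi|>sb_n)\to0$ for every $s>0$. Every subsequence thus has an admissible subsequence with $\Pi=0$ and $\kappa=0$, and Corollary~\ref{cor:gauss} yields (i). Clearly (i) implies (ii).

Assume (ii) and fix $0<d<(1-\mu\{0\})/3$. Consider any admissible sequence with parameter $d$, and pass to a subsequence along which $b_n/a_n\to\tau\in[0,\infty]$. If $\tau=0$, then $\nu=\delta_0$. If $\tau=\infty$, then $\nu\{\infty\}\ge1-\mu\{0\}>3d$. Both contradict Lemma~\ref{lem:sphere}. Hence $\nu$ is the image of $\mu$ under a dilation by $\tau\in(0,\infty)$. In particular, $\nu$ has compact support in $\C$, and $\kappa=0$ by Lemma~\ref{lem:sphere}.

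Suppose that $p<2$, and take the sequence from Lemma~\ref{lem:scales}(a). By Lemma~\ref{lem:edge}, $M(\theta)<\infty$ for some $\theta\in(0,1]$. Since $\min(1,x)\le x^\theta$, we have
\[
 d\,s^{-p}\le H(s)\le M(\theta)s^{-2\theta},\qquad s>0.
\]
This forces $\theta=p/2<1$ and hence $\sigma=0$. Dominated convergence now gives $s^{2\theta}H(s)\to0$ as $s\to\infty$, contradicting the lower bound.

Thus $p=2$. For the sequence from Lemma~\ref{lem:scales}(b), Corollary~\ref{cor:gauss} gives $\nu=\cU_{\sqrt d}$. So $\mu$ is uniform on a centered disc. By Lemma~\ref{lem:rigid}, every admissible sequence with parameter $d$ then has $\Pi=0$ as well as $\kappa=0$. In view of Lemma~\ref{lem:scales}(c), $V$ is slowly varying.
\end{proof}

\subsection{Proof of Lemma \ref{lem:scales}}
In each case we construct $t_k\to\infty$ such that
\begin{equation}\label{eq:scale}
 h(\eta t_k)\ge c\eta^{-\gamma}h(t_k),\qquad 1/t_k\le\eta\le1.
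\end{equation}
We then set $n_k=\lfloor d/h(t_k)\rfloor$ and $a_{n_k}=t_k$, and pass to a subsequence along which $n_k$ increases strictly and (A3) holds. Condition (A1) is clear, and (A2) follows from \eqref{eq:scale} and \eqref{eq:an}.

For (a) and (b) we use P\'olya peaks; compare \cite{DS}. Let $k\ge2/p$ and
\[
 \omega(y)=(p-1/k)y+(2/k)(y-Y)_+,\qquad y\ge0,
\]
with a parameter $Y>0$. Since $\ell(y)-\omega(y)\to-\infty$, this function has a maximizer $y_k$ on $[0,\infty)$. Since $\ell(y)-(p-1/k)y$ is unbounded above, we can choose $Y$ so large that $y_k\ge k$. Maximality gives
\begin{equation}\label{eq:peak}
 \ell(y_k+v)-\ell(y_k)\le pv+|v|/k,\qquad v\ge-y_k.
\end{equation}
For $t_k=e^{y_k}$, this yields \eqref{eq:scale} with $\gamma=p/2$, and $H(s)\ge d\,s^{-p}$. This proves (a).

If $p=2$, put $y_k'=y_k-\sqrt k$ and $t_k=e^{y_k'}$. By \eqref{eq:peak} and the Lipschitz bound,
\[
 (2-1/k)v\le\ell(y_k)-\ell(y_k-v)\le2v,\qquad0\le v\le y_k.
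\]
Consequently $\ell(y_k')-\ell(y_k'-v)\ge v-1$ for $0\le v\le y_k'$, which is \eqref{eq:scale} with $\gamma=1$. Also, $\ell(y_k'+v)-\ell(y_k')\to2v$ for each real $v$. Thus $s^2H(s)$ is constant, and \eqref{eq:H} shows that $\Pi=0$ and $\kappa=0$. This proves (b).

In case (c), by \eqref{eq:feller} there are $T_k\to\infty$ with $\P(|\xi|>T_k)\ge ch(T_k)$. Let $\gamma=\delta/2$, and let $t_k$ minimize $t^\gamma h(t)$ on $[1,T_k]$. Then \eqref{eq:scale} holds. Since $t^\gamma h(t)$ is positive, continuous and tends to zero, we have $t_k\to\infty$. If $t_k<T_k$, the right derivative of $t^\gamma h(t)$ at $t_k$ is nonnegative. By \eqref{eq:h}, this means
\[
 \P(|\xi|>t_k)\ge(1-\gamma/2)h(t_k).
\]
Whether or not $t_k=T_k$, the numbers $n_k\P(|\xi|>t_k)$ therefore stay away from zero. The portmanteau theorem gives $\Lambda([1,\infty])>0$. \qed

\subsection{Proof of Lemma \ref{lem:edge}}
The criterion to be proved is familiar from the theory of the smoothing transformation \cite{DL}. We derive it directly from \eqref{eq:rde}.

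Let $w$ be a smooth probability density with compact support in $(0,\infty)$. With $f(z)=\int_{|z|}^\infty w(r)\dd r$, equation \eqref{eq:rep} gives
\begin{equation}\label{eq:radial}
 \int w(r)\,\nu\{|z|\le r\}\dd r=\lim_{\eta\downarrow0}\frac1{2\pi}\int_0^{2\pi}\!\!\int w(r)\,r^2W(re^{i\varphi},\eta)\dd r\dd\varphi .
\end{equation}
Recall that $|z|^2W\le1$. Choosing $w$ with support in $(\rho,\rho+1/k)$, we find $z_k$ and $\eta_k>0$ such that $|z_k|>\rho$, $|z_k|\to\rho$ and $|z_k|^2W(z_k,\eta_k)\to1$. Let $\alpha_k,\beta_k,g_k$ be the corresponding variables. Then $\alpha_k\beta_k\to0$ in probability. As the factors are i.i.d., also $\alpha_k\to0$ in probability.

Put $\psi_k(t)=\E[1-e^{-t\alpha_k}]$. We claim that, uniformly in $t\ge1$,
\begin{equation}\label{eq:linear}
 \E[1-e^{-tg_k}]\ge(1-o(1))\,\psi_k(t/\rho^2).
\end{equation}
Choose $\vep_k\to0$ with $\P(\beta_k\le\vep_k^2)\to1$. On the event $\{\beta_k\le\vep_k^2\}$, which is independent of $\alpha_k$, we have $g_k\ge\min(\alpha_k,1/\vep_k)/(|z_k|^2+\vep_k)$. By concavity, on this event,
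\[
 1-e^{-tg_k}\ge\frac{\rho^2}{|z_k|^2+\vep_k}\big(1-e^{-1/(\vep_k\rho^2)}\big)\big(1-e^{-t\alpha_k/\rho^2}\big),\qquad t\ge1,
\]
and \eqref{eq:linear} follows.

Let $t_k\to\infty$ so slowly that $\psi_k(t_k)\to0$, and set $u_k(s)=\psi_k(t_ks)/\psi_k(t_k)$. Then $u_k(1)=1$, the function $u_k$ is nondecreasing, and $u_k(s)/s$ is nonincreasing. Along a subsequence, $u_k$ converges on $(0,\infty)$ to a positive function $u$ with the same properties. By \eqref{eq:rde}, for all $t,y>0$,
\[
 -\log(1-\psi_k(t))\ge\frac{\sigma^2}y\,\E[1-e^{-tyg_k}]+\int\E[1-e^{-txg_k}]\,\Pi(\mathrm dx).
\]
We take $t=t_ks$ and divide by $\psi_k(t_k)$. Fatou's lemma and \eqref{eq:linear} yield
\begin{equation}\label{eq:super}
 u(s)\ge\frac{\sigma^2}y\,u(sy/\rho^2)+\int u(sx/\rho^2)\,\Pi(\mathrm dx),\qquad s,y>0.
\end{equation}

The function $U(v)=\log u(e^v)$ is nondecreasing and $1$-Lipschitz. Choose $T_j\to\infty$ with $U(T_j)/T_j\to\theta\in[0,1]$. For each real $b$, Jensen's inequality gives
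\[
 \frac1{T_j}\int_0^{T_j}\frac{u(e^{v+b})}{u(e^v)}\dd v\ge\exp\Big(\frac1{T_j}\int_0^{T_j}\big(U(v+b)-U(v)\big)\dd v\Big)\longrightarrow e^{\theta b}.
\]
Divide \eqref{eq:super} by $u(s)$, average over $\log s\in[0,T_j]$, and apply Fatou's lemma again. We obtain
\[
 \rho^{2\theta}\ge\sigma^2y^{\theta-1}+\int x^\theta\,\Pi(\mathrm dx),\qquad y>0.
\]
If $\theta=0$, then $\sigma=0$ and $\Pi$ is finite. Then $\phi$ is bounded, contrary to \eqref{eq:growth}. Hence $\theta>0$, and letting $y\downarrow0$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:rigid}}
Apply \eqref{eq:radial} with $w$ supported in $(\rho/3,\rho/2)$. It shows that a weighted average of $W(\cdot,\eta)$ over an annulus tends to $\rho^{-2}$. By continuity, this average is a value of $W(\cdot,\eta)$. We can thus find $\eta_k\to0$ and $z_k$ with
\[
 |z_k|\to r\in[\rho/3,\rho/2],\qquad W(z_k,\eta_k)\to\rho^{-2}.
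\]
We may assume that the corresponding variables $\alpha_k$ converge in distribution on $[0,\infty]$ to some $\alpha$.

We first pass to the limit in \eqref{eq:rde}. Since $\rho^{-2}\notin\{0,r^{-2}\}$, the variable $\alpha$ is neither almost surely infinite nor almost surely zero. Now $g_k=(\beta_k+|z_k|^2/\alpha_k)^{-1}$ with $\alpha_k,\beta_k$ i.i.d. Hence $\P(g_k\ge c)\ge c$ for some $c>0$ and all large $k$. By \eqref{eq:gamma}, \eqref{eq:rde} and \eqref{eq:growth},
\[
 \E g_k^2\le\E\beta_k^{-2}=\int_0^\infty t\,\E e^{-t\beta_k}\dd t\le\int_0^\infty te^{-c\phi(ct)}\dd t<\infty .
\]
It follows that $\alpha>0$ almost surely and that, along a subsequence, $g_k$ converges in distribution to some $g$ with $\E g^2<\infty$. Uniform integrability gives $\E e^{-t\alpha}=\exp(-\E\phi(tg))$ for $t>0$. Letting $t\downarrow0$ shows that $\alpha<\infty$ almost surely. With an independent copy $\beta$ of $\alpha$, we conclude that
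\begin{equation}\label{eq:limit}
 g\stackrel{\mathcal D}=\frac\alpha{r^2+\alpha\beta},\qquad
 \E\frac1{r^2+\alpha\beta}=\frac1{\rho^2},\qquad
 \alpha\stackrel{\mathcal D}=\sigma^2\E g+\sum_lx_lg^{(l)} .
\end{equation}
Here $(x_l)$ is a Poisson process with intensity $\Pi$, marked by independent copies $g^{(l)}$ of $g$.

Take $\theta$ from Lemma~\ref{lem:edge}. If $\theta<1$, then $\sigma=0$. In either case, subadditivity of $x\mapsto x^\theta$ and the last identity in \eqref{eq:limit} give
\begin{equation}\label{eq:one}
 \E\alpha^\theta\le M(\theta)\,\E g^\theta\le\rho^{2\theta}\,\E g^\theta<\infty .
\end{equation}
Suppose that $\Pi\ne0$. Since $g>0$, the law of $\alpha$ has a nonzero L\'evy measure, so $\alpha$ is not constant. The function $\chi(a)=\E[(r^2+a\beta)^{-\theta}]$ is bounded and strictly decreasing. Thus $\alpha^\theta$ and $\chi(\alpha)$ have strictly negative covariance. Together with \eqref{eq:limit} and Jensen's inequality, this yields
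\[
 \E g^\theta=\E[\alpha^\theta\chi(\alpha)]<\E\alpha^\theta\;\E\big[(r^2+\alpha\beta)^{-\theta}\big]\le\rho^{-2\theta}\,\E\alpha^\theta,
\]
which contradicts \eqref{eq:one}. \qed

\section{Proofs of Lemma \ref{lem:sphere} and Theorems \ref{thm:forms} and \ref{thm:sqrt}}\label{sec:matrix}

Throughout this section, $\E|\xi|^2=\infty$ and $\A=\X/a_n$. Define
\[
 L(z,\eta)=\frac1{2n}\sum_{i=1}^n\log\big(s_i(\A-z)^2+\eta^2\big),\qquad
 N(z,\eta)=\frac1n\sum_{i=1}^n\frac{\eta^2}{s_i(\A-z)^2+\eta^2}.
\]
Then $\partial_\eta L=N/\eta$ and $L(z,0)=\int\log|z-\lambda|\,\mu_\A(\mathrm d\lambda)$. Weyl's majorant theorem \cite{Weyl} gives $\prod_i(1+|\lambda_i(\B)|^2)\le\prod_i(1+s_i(\B)^2)$ for every square matrix $\B$. For invertible $\A$ and $\B=t\A^{-1}$, this becomes
\begin{equation}\label{eq:weyl}
 \frac12\int\log\Big(1+\frac{t^2}{|\lambda|^2}\Big)\mu_\A(\mathrm d\lambda)\le L(0,t)-L(0,0),\qquad t>0.
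\end{equation}
We also note that $\log(1+x)\le\frac x{1+x}(1+\log(1+x))$ for $x\ge0$. Hence, for fixed $K>0$,
\begin{equation}\label{eq:cut}
 \log\Big(1+\frac{\eta^2}{s^2}\Big)\le C_K\log n\;\frac{\eta^2}{s^2+\eta^2},\qquad s\ge n^{-K},\quad0<\eta\le1.
\end{equation}

\subsection{Small singular values}
The first lemma requires neither admissibility nor a finite moment.

\begin{lemma}\label{lem:wegner}
There is $c>0$, depending only on the law of $\xi$, such that for all $a_n,\eta>0$ and $z\in\C$, the number $\bar N=\E N(z,\eta)$ satisfies
\[
 \bar N^2\big(1+c\,nh(\eta a_n)\bar N\big)\le1.
\]
In particular, $\bar N\le C(nh(\eta a_n))^{-1/3}$.
\end{lemma}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$, and choose $K$ with $\P(|\xi|\le K)\ge1/2$. For all $t>0$,
\begin{equation}\label{eq:sym}
\begin{split}
 \E\min\Big(1,\frac{|\xi-\xi'|^2}{t^2}\Big)&\ge\frac18\,\E\Big[\min\Big(1,\frac{|\xi|^2}{t^2}\Big)\1\{|\xi|\ge2K\}\Big]\\
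 &\ge\frac18\,\P(|\xi|\ge2K)\,h(t),
\end{split}
\end{equation}
because both factors in the second expectation are nondecreasing in $|\xi|$. The last probability is positive, since $\xi$ is unbounded.

Let $v$ be the $j$th column of $\B=\A-z$, let $\B_j$ consist of the other columns, and put $\K=\eta^2(\B_j\B_j^*+\eta^2)^{-1}$. Then $\K$ is independent of $v$ and $0\le\K\le1$. Since $\B_j\B_j^*\le\B\B^*$, we have $\tr\K\ge nN(z,\eta)$. The Schur complement formula gives
\[
 N_j:=\eta^2\big((\B^*\B+\eta^2)^{-1}\big)_{jj}=\frac1{1+|\eta^{-1}\K^{1/2}v|^2}.
\]
Conditionally on $\K$, apply Lemma~\ref{lem:ball} to $Z_l=\eta^{-1}v_l\K^{1/2}e_l$, where $e_l$ are the standard basis vectors. By \eqref{eq:sym} and $K_{ll}\le1$, the quantity $D$ in that lemma is at least $c\,h(\eta a_n)\tr\K$. Therefore
\[
 \E\Big[N_j\sqrt{1+c\,nh(\eta a_n)N(z,\eta)}\Big]\le\E\Big[N_j\sqrt{1+c\,h(\eta a_n)\tr\K}\Big]\le1.
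\]
The average of the $N_j$ is $N(z,\eta)$, and $x\mapsto x\sqrt{1+bx}$ is convex on $[0,\infty)$ for $b\ge0$. Jensen's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:log}
In the setting of Section~\ref{sec:role}, let $(a_n)$ be admissible. There are a constant $C_0$ and events $\Omega_n$ with $\P(\Omega_n)\to1$, on which $\A$ is invertible, such that for $0<\eta\le1$ and all bounded measurable $w\ge0$ with compact support,
\begin{align}
 \limsup_{n\to\infty}\E\big[\1_{\Omega_n}(L(0,\eta)-L(0,0))\big]&\le C_0\eta^{\gamma/3},\label{eq:log0}\\
 \limsup_{n\to\infty}\E\Big[\1_{\Omega_n}\int(L(z,\eta)-L(z,0))\,w(z)\dd z\Big]&\le C_0\eta^{\gamma/3}\int w(z)\dd z.\label{eq:logz}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta_n=n^{-1/2}$. Lemma~\ref{lem:wegner}, (A1) and (A2) give $\E N(z,\eta)\le C\eta^{\gamma/3}$ for $\eta_n\le\eta\le1$, uniformly in $z\in\C$. Integration yields $\E[L(z,\eta)-L(z,\eta_n)]\le C_0\eta^{\gamma/3}$. It remains to show that $J(z)=L(z,\eta_n)-L(z,0)$ is negligible.

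Put $s=n^{2+3/\delta}$, $\mathcal G_z=\{s_n(\A-z)\ge s^{-7}\}$ and $\mathcal F=\{\max_{i,j}|X_{ij}|\le n^{3/\delta}\}$. By Markov's inequality, $\P(\mathcal F^c)\le C/n$. Let $D$ be a disc that contains $0$ and the support of $w$. By \eqref{eq:an}, for large $n$ we have $a_n\le s$ and, on $\mathcal F$, $\|\X-a_nz\|\le s$ for all $z\in D$. Lemma~\ref{lem:inv}(a) thus gives
\[
 \sup_{z\in D}\P(\mathcal F\setminus\mathcal G_z)\le Cn^{-1/2}.
\]
Set $\Omega_n=\mathcal F\cap\mathcal G_0$. By \eqref{eq:cut},
\[
 \E[\1_{\mathcal G_z}J(z)]\le C\log n\;\E N(z,\eta_n)\le Cn^{-\gamma/6}\log n,
\]
which proves \eqref{eq:log0}. On $\mathcal F$ we have $|L(z,\eta_n)|\le C\log n$ for $z\in D$, and
\[
 \int_DL(z,0)^2\dd z\le\frac1n\sum_{i=1}^n\int_D\log^2|z-\lambda_i(\A)|\dd z\le C\log^2n.
\]
The Cauchy--Schwarz inequality gives $\E\int_D\1_{\mathcal F\setminus\mathcal G_z}J(z)\dd z\le Cn^{-1/4}\log n$, and \eqref{eq:logz} follows.
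\end{proof}

\subsection{Proof of Lemma \ref{lem:sphere}}
Fix $t\ge1$. For large $n$ and $1\le\eta\le t$, \eqref{eq:H} gives $nh(\eta a_n)\ge\kappa/2$. By Lemma~\ref{lem:wegner}, $\E N(0,\eta)\le1-c_\kappa$, where $c_\kappa\ge0$ does not depend on $t$ and is positive if $\kappa>0$. We combine this with \eqref{eq:weyl} and \eqref{eq:log0}. Truncating the integrand at a finite level, letting $n\to\infty$ and then removing the truncation, we get
\[
 \frac12\int\log\Big(1+\frac{t^2}{|\lambda|^2}\Big)\nu(\mathrm d\lambda)\le C_0+(1-c_\kappa)\log t.
\]
Hence $\nu\{0\}=0$. Dividing by $\log t$ and letting $t\to\infty$ gives $\nu(\C)\le1-c_\kappa$.

It remains to prove $\nu(\C)\ge1-3d$. Let $k$ be the number of singular values of $\A$ that exceed one. Split $\A$ into the entries of modulus greater than one and the rest. Then $k$ is at most the rank of the first part plus the squared Hilbert--Schmidt norm of the second. Thus $k\le\sum_{i,j}\min(1,|A_{ij}|^2)$, and $\E k/n\le nh(a_n)\to d$.

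Since $|s_i(\A-z)-s_i(\A)|\le|z|$, each ratio $\sqrt{1+s_i(\A-z)^2}/\sqrt{1+s_i(\A)^2}$ lies between $(1+|z|)^{-1}$ and $1+|z|$. In particular,
\begin{equation}\label{eq:near}
 L(z,1)-L(0,1)\le\log3,\qquad|z|\le2.
\end{equation}
For $i>k$, the denominator of the ratio is at most $\sqrt2$. Moreover, $|\A x|\le|x|$ on a subspace of dimension $n-k$, so that $s_i(\A-z)\ge|z|-1$ for $i\le n-k$. For $2\le R\le|z|\le2R$ we conclude that
\begin{equation}\label{eq:far}
\begin{split}
 L(z,1)-L(0,1)&\ge-\frac kn\log(1+2R)+\Big(1-\frac{2k}n\Big)\log(R-1)-\log\sqrt2\\
 &\ge\Big(1-\frac{3k}n\Big)\log R-C.
\end{split}
\end{equation}
Let $w_R$ be the uniform density on $\{R\le|z|\le2R\}$, and put
\[
 f(\lambda)=\int\log|z-\lambda|\,(w_R(z)-w_1(z))\dd z.
\]
The mean of $\log|z-\lambda|$ over $|z|=r$ is $\log\max(r,|\lambda|)$. So $f$ is continuous, has compact support and satisfies $0\le f\le\log R$. Also, $\int f\dd\mu_\A=\int L(z,0)(w_R(z)-w_1(z))\dd z$. From \eqref{eq:logz} with $\eta=1$, \eqref{eq:near} and \eqref{eq:far}, we obtain
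\[
 \nu(\C)\log R\ge\int f\dd\nu\ge(1-3d)\log R-C,
\]
where $C$ does not depend on $R$. Now let $R\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:forms}}
We begin by centering the entries. For $K\ge1$ let $m_K=\E[A_{11}\1\{|A_{11}|\le K\}]$. For every $T>0$,
\[
 \E\big[|\xi|\1\{|\xi|\le t\}\big]\le T+\sqrt{V(t)\,\P(|\xi|>T)}.
\]
As $V(t)\to\infty$, the left-hand side is $o(\sqrt{V(t)})$. With (A1) we get, for fixed $K$,
\begin{equation}\label{eq:center}
 m_K=o(n^{-1/2}),\qquad\E\big[|A_{11}|^2\1\{|A_{11}|\le K\}\big]\le CK^2/n.
\end{equation}
Let $\B$ be obtained from $\A-z$ by subtracting $m_1$ from every entry. For $\eta>0$,
\begin{equation}\label{eq:res}
 \begin{pmatrix}-i\eta&\B\\\B^*&-i\eta\end{pmatrix}^{-1}=\begin{pmatrix}i\tilde\bG&\bR^*\\\bR&i\bG\end{pmatrix},
\end{equation}
where $\bG=\eta(\B^*\B+\eta^2)^{-1}$, $\tilde\bG=\eta(\B\B^*+\eta^2)^{-1}$ and $\bR=\B^*(\B\B^*+\eta^2)^{-1}$. The matrix \eqref{eq:res} is the resolvent of a Hermitian matrix. It has norm at most $1/\eta$ and is locally Lipschitz in $(z,\eta)$, with a deterministic constant that does not depend on $n$. By a diagonal argument, there is one subsequence along which, for all $z$ and $\eta$, the entry $G_{11}$ converges in distribution to some $g\in[0,1/\eta]$. We fix $z$ and $\eta$.

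A rank one change of $\B$ changes \eqref{eq:res} by at most $4/\eta$ in trace norm. It therefore changes $\tr\bR$, $\sum_lF(G_{ll})$ and $\sum_lF(\tilde G_{ll})$ by $O(1)$ for every Lipschitz function $F$. By the bounded differences inequality applied to the rows, these quantities differ from their means by $o_\P(n)$. The law of $\B$ is invariant under transposition and under simultaneous permutations of rows and columns. Hence the empirical distributions of $(G_{ll})$ and of $(\tilde G_{ll})$ both converge in probability to the law of $g$. Write
\[
 \B=\begin{pmatrix}B_{11}&u^*\\v&\B'\end{pmatrix},
\]
and define $\bG',\tilde\bG',\bR'$ from $\B'$. By the same rank bound, the empirical distributions of $(G'_{ll})$ and $(\tilde G'_{ll})$ also converge in probability to the law of $g$.

The Schur complement formula for the indices $1$ and $n+1$ in \eqref{eq:res} gives
\begin{equation}\label{eq:schur}
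 G_{11}=\frac{\alpha_n}{|\zeta_n|^2+\alpha_n\beta_n},\qquad R_{11}=\frac{\bar\zeta_n}{|\zeta_n|^2+\alpha_n\beta_n},
\end{equation}
where
\[
 \alpha_n=\eta+u^*\bG'u,\qquad\beta_n=\eta+v^*\tilde\bG'v,\qquad\zeta_n=B_{11}-u^*\bR'v.
\]
We claim that $\zeta_n=-z+o_\P(1)$ and
\begin{equation}\label{eq:diag}
 \alpha_n=\eta+\sum_{l\ge2}|A_{1l}|^2G'_{ll}+o_\P(1),\qquad
 \beta_n=\eta+\sum_{l\ge2}|A_{l1}|^2\tilde G'_{ll}+o_\P(1).
\end{equation}
With probability at least $1-2H(K)-o(1)$, no entry in the first row or column of $\A$ has modulus greater than $K$. On this event, by \eqref{eq:center}, both $v$ and $(A_{l1})_{l\ge2}$ are at distance $o(1)$ from the vector $y$ with coordinates $y_l=A_{l1}\1\{|A_{l1}|\le K\}-m_K$. These coordinates are independent and centered, have variance $O(1/n)$, and are independent of $\B'$. Thus $|y|=O_\P(1)$ and
\[
 \E\Big|\sum_{l\ne j}\bar y_l\tilde G'_{lj}y_j\Big|^2\le2\big(\E|y_2|^2\big)^2\,\E\sum_{l,j}|\tilde G'_{lj}|^2=O(1/n).
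\]
The same computation applies to the off-diagonal part of $u^*\bG'u$ and to the whole of $u^*\bR'v$. Since $A_{11}\to0$ in probability and $H(K)\to\kappa=0$ as $K\to\infty$, the claim follows.

Given $\B'$, the two sums in \eqref{eq:diag} are independent. By \eqref{eq:phi}, the conditional Laplace transform of the first one is
\[
 \prod_{l\ge2}\Big(1-\frac{\phi_n(tG'_{ll})}n\Big)\stackrel{\P}{\longrightarrow}\exp(-\E\phi(tg)),
\]
and the second has the same limit. This limit is non-random and continuous at $t=0$. Hence $(\alpha_n,\beta_n)$ converges in distribution to an i.i.d.\ pair $(\alpha,\beta)$ with the Laplace transform in \eqref{eq:rde}. By \eqref{eq:schur}, $g$ has the law of $\alpha/(|z|^2+\alpha\beta)$, and $\E R_{11}\to-\bar z\,W(z,\eta)$.

Identifying gradients with complex numbers, we have $\nabla_zL(z,\eta)=-n^{-1}\overline{\tr\bR}+O(1/n)$, where the error comes from the centering. Therefore $\nabla_zL(z,\eta)\to zW(z,\eta)$ in probability. The limit is Lipschitz in $z$, because the $\E R_{11}$ are uniformly Lipschitz. Since $|\nabla_zL|\le1/\eta$, dominated convergence gives, in $L^1(\P)$,
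\[
 \int L(z,\eta)\Delta f(z)\dd z=-\int\nabla_zL(z,\eta)\cdot\nabla f(z)\dd z\longrightarrow-\int W(z,\eta)\,z\cdot\nabla f(z)\dd z.
\]
Finally, $2\pi\int f\dd\mu_\A=\int L(z,0)\Delta f(z)\dd z$. For fixed $\eta$, the random variable in \eqref{eq:rep} is bounded, so the complement of $\Omega_n$ is negligible. Now \eqref{eq:logz} with $w=|\Delta f|$ proves \eqref{eq:rep}. \qed

\subsection{Proof of Theorem \ref{thm:sqrt}}
Let $a_n=\sqrt n$ and $\eta_n=n^{-1/2}$. By \eqref{eq:weyl}, the first assertion follows once we show that $L(0,1)-L(0,0)\to0$ in probability.

For $\eta\ge\eta_n$ we have $nh(\eta\sqrt n)=\eta^{-2}\E\min(|\xi|^2,\eta^2n)\ge h(1)\eta^{-2}$. For fixed $\eta$, the left-hand side tends to infinity. Lemma~\ref{lem:wegner} and dominated convergence give
\[
 \E[L(0,1)-L(0,\eta_n)]=\int_{\eta_n}^1\E N(0,\eta)\,\frac{\mathrm d\eta}\eta\to0.
\]
Put $s=n\exp(n^{2/q})$. The moment assumption implies
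\[
 \P(\|\X\|>s)\le n^2\,\P\big(\log^q(1+|\xi|)>n^2\big)\to0.
\]
By Lemma~\ref{lem:inv}, with probability tending to one, all singular values of $\A$ are at least $s^{-7}$, and all but $C\log n$ of them are at least $n^{-2}$. On this event, \eqref{eq:cut} yields
\[
 L(0,\eta_n)-L(0,0)\le CN(0,\eta_n)\log n+\frac{C\log n\,\log s}n.
\]
The right-hand side tends to zero in probability, because $\E N(0,\eta_n)\le Cn^{-1/3}$ and $q>2$. This proves the first assertion. The second follows from it and the theorem of Tao and Vu. \qed

\appendix
\section{Anti-concentration results}

The first lemma combines \eqref{eq:gamma} with Esseen's argument for concentration functions \cite{Ess}.

\begin{lemma}\label{lem:ball}
Let $Z_1,\dots,Z_n$ be independent random vectors in a Euclidean space, with independent copies $Z_l'$. Put $S=\sum_lZ_l$ and $D=\sum_l\E\min(1,|Z_l-Z_l'|^2)$. Then, with an absolute constant $c>0$,
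\[
 \E\frac1{1+|S|^2}\le(1+cD)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We regard the space as real and assume $D>0$. Let $Q$ be a standard Gaussian vector multiplied by $\sqrt{2E}$, where $E$ is an independent standard exponential variable. By \eqref{eq:gamma}, $(1+|y|^2)^{-1}=\E e^{i\langle Q,y\rangle}$. In particular, $\langle Q,y\rangle$ has the law of $|y|Q_1$, where $Q_1$ has density $e^{-|x|}/2$.

Define the probability measure $P_0(\mathrm dy)=D^{-1}\min(1,|y|^2)\sum_l\P(Z_l-Z_l'\in\mathrm dy)$. Apply $|\varphi|\le\exp(-(1-|\varphi|^2)/2)$ to the characteristic function of each $Z_l$, and then use Jensen's inequality. This gives
\[
 \E\frac1{1+|S|^2}\le\E\exp\Big(-\frac D2\int\frac{1-\cos\langle Q,y\rangle}{\min(1,|y|^2)}P_0(\mathrm dy)\Big)\le\sup_{r>0}\E e^{-DT_r/2},
\]
where $T_r=(1-\cos(rQ_1))/\min(1,r^2)$. The density of $rQ_1$ modulo $2\pi$ is at most $C/\min(1,r)$. Hence $\P(T_r\le x)\le C\sqrt x$ for all $r,x>0$. It follows that $\E e^{-DT_r/2}\le CD^{-1/2}$. It also follows that $\P(T_r\ge c)\ge1/2$, and so $\E e^{-DT_r/2}\le1-c\min(1,D)$. The first bound proves the claim for large $D$, and the second for bounded $D$.
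\end{proof}

Part (a) of the last lemma is a variant of \cite[Lemma A.1]{BC}. The proof uses Odlyzko's subspace argument \cite{Odl} and the distance method of Rudelson and Vershynin \cite{RV}.

\begin{lemma}\label{lem:inv}
There are $\vep,C>0$, depending only on the law of $\xi$, such that the following holds for all large $n$ and $\B=\X+\mathbf M$, where $\mathbf M$ is any non-random matrix.
\begin{itemize}
\item[(a)] For all $s\ge n$, we have $\P(s_n(\B)\le s^{-6},\ \|\B\|\le s)\le Cn^{-1/2}$.
\item[(b)] With probability at least $1-1/n$, at most $C\log n$ singular values of $\B$ are smaller than $\vep/n$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\xi$ is not constant, there are $\vep>0$ and $q_0<1$ with $\sup_{w\in\C}\P(|\xi-w|\le\vep)\le q_0$. We first show that every fixed $m\times k$ submatrix $\B_0$ of $\B$ or $\B^*$ with $k\le m$ satisfies
\begin{equation}\label{eq:odl}
 \P\Big(\min_{|x|=1}|\B_0x|<\vep/n\Big)\le kq_0^{m-k+1}.
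\end{equation}
On this event, some column $v$ is within $\vep/\sqrt n$ of the span of the others. Fix the column and condition on the others. Let the columns of $\mathbf U$ be a basis of the orthogonal complement of their span, which has dimension $m'\ge m-k+1$. Choose a set $I$ of $m'$ rows that maximizes $|\det\mathbf U_I|$. By Cramer's rule, the columns $w_j$, $j\in I$, of $\mathbf U\mathbf U_I^{-1}$ have entries of modulus at most one. Their restrictions to $I$ form the standard basis. The distance bound implies $|w_j^*v|\le\vep$ for all $j\in I$. Given the coordinates of $v$ outside $I$, these $m'$ events are independent, and each has probability at most $q_0$. This proves \eqref{eq:odl}.

Part (b) follows from \eqref{eq:odl} with $m=n$ and $k=n-\lfloor C\log n\rfloor$, together with the Courant--Fischer formula.

For (a), let $k=\lfloor c_0n\rfloor$ with $c_0>0$ so small that $2n\binom nkkq_0^{n-k}\le e^{-cn}$ for large $n$. By \eqref{eq:odl}, with probability at least $1-e^{-cn}$, all $(n-1)\times k$ submatrices of $\B$ and $\B^*$ have smallest singular value at least $\vep/n$. Let $\mathcal E$ be the event that this holds and $\|\B\|\le s$.

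Call a unit vector \emph{spread} if more than $k$ of its coordinates have modulus greater than $s^{-3}$. Let $\B_1$ be obtained from $\B$ or $\B^*$ by deleting a row. On $\mathcal E$, every unit vector $x$ that is not spread satisfies
\begin{equation}\label{eq:spread}
 |\B_1x|\ge\frac\vep n\big(1-\sqrt n\,s^{-3}\big)-\sqrt n\,s^{-2}>s^{-6}.
\end{equation}
Let $x^{(i)}$ be a unit vector annihilated by all rows of $\B$ except the $i$th, chosen as a measurable function of those rows. Put
\[
 E_i=\big\{x^{(i)}\text{ is spread and }|(\B x^{(i)})_i|\le s^{-3}\big\}.
\]
Lemma~\ref{lem:ball}, applied conditionally on $x^{(i)}$ to $Z_l=s^3B_{il}x^{(i)}_l$, gives $\P(E_i)\le Ck^{-1/2}$.

On $\mathcal E\cap\{s_n(\B)\le s^{-6}\}$ there is a unit vector $y$ with $|\B^*y|\le s^{-6}$. By \eqref{eq:spread}, $y$ and all $x^{(i)}$ are spread. Since $|y_i|\,|(\B x^{(i)})_i|=|y^*\B x^{(i)}|\le s^{-6}$, more than $k$ of the events $E_i$ occur. By Markov's inequality, this has probability at most $Cnk^{-3/2}\le Cn^{-1/2}$.
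\end{proof}

\end{document}
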